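\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LL}{\mathcal{L}_\mu}

\begin{document}
\title{A short proof of the optimal Hardy inequalities in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a cone, $\delta$ the distance to its boundary, and
$\mu_0$ its Hardy constant. Devyver, Pinchover and Psaradakis determined the
best constant $\lambda(\mu)$ in the inequality
\[
\int_\Omega|\nabla\varphi|^2\dx-\mu\int_\Omega\frac{|\varphi|^2}{\delta^2}\dx
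\ge\lambda(\mu)\int_\Omega\frac{|\varphi|^2}{|x|^2}\dx
\qquad\forall\varphi\in C_0^\infty(\Omega),
\]
and proved that the inequality is optimal in a strong sense, for Lipschitz
cones when $\mu<\mu_0$ and for $C^2$ cones when $\mu=\mu_0$. We give one short,
elementary proof of both results. For $\mu<\mu_0$ it needs no regularity of the
cone.
\end{abstract}
\maketitle

\section{Introduction}

Consider a Schr\"odinger operator $P$ in a domain $\Omega\subset\R^n$ whose
quadratic form $q$ is nonnegative. A \emph{Hardy weight} for $P$ is a function
$W\ge0$, not zero almost everywhere, such that
\[
q(\varphi)\ge\int_\Omega W|\varphi|^2\dx\qquad\forall\varphi\in C_0^\infty(\Omega).
\]
One calls $P$ \emph{subcritical} if it has a Hardy weight, and \emph{critical}
otherwise. Agmon \cite{Ag82} asked how large a Hardy weight can be. In answer,
Devyver, Fraas and Pinchover \cite{DFP} introduced \emph{optimal} weights. For
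such a weight $P-W$ is critical, the constant in front of $W$ stays sharp near
each end of the domain, the Rayleigh quotient has no minimizer, and the spectrum
of $W^{-1}P$ is $[1,\infty)$. A basic example is the Laplacian in a Lipschitz
cone, for which a multiple of $|x|^{-2}$ is optimal \cite[Example~11.1]{DFP}.

Devyver, Pinchover and Psaradakis \cite[Theorems~5.4 and~5.6]{DPP} extended this
example to the operator
\[
P_\mu:=-\Delta-\frac{\mu}{\delta^2},\qquad
\delta(x):=\operatorname{dist}(x,\partial\Omega),
\]
with $\mu$ at most the Hardy constant $\mu_0$ of the cone. Their weight is
$\lambda(\mu)|x|^{-2}$, where $\lambda(\mu)$ is given by a spectral problem on
the cross-section. They deduce that $\lambda(\mu)>0$ for $\mu<\mu_0$ from a
classification of positive solutions, which rests on Ancona's boundary Harnack
principle \cite{An}. They study the essential spectrum on the cross-section in
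three separate regimes, and at $\mu_0=1/4$ they also use the boundary
asymptotics of the ground state, together with logarithmic cut-offs. Sharpness
near $0$ and $\infty$ is derived from a Mellin transform and the stability of
the essential spectrum.

Our purpose is to prove the same theorems without these tools. The proof rests
on three observations.
\begin{itemize}
\item The sign of $\lambda$ can be found without solving any equation. The
inequality $\delta(x)\le|x|$ gives $\lambda(\mu)\ge\mu_0-\mu$. When
$\mu_0<1/4$, the identity $\lambda(\mu_0)=0$ comes from the continuity of a
finite concave function.
\item For criticality it is enough that a minimizing sequence on the
cross-section lose no $L^2$ mass at the boundary. A bound on
$\int\psi^2/\delta$ ensures this in all three regimes.
\item Sharpness near $0$ and $\infty$, the absence of a minimizer, and the
spectrum follow from dilation invariance and do not involve the boundary.
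\end{itemize}

Several ingredients come from earlier work. We keep from \cite{DPP} the
separation of variables and the use of null-sequences of product form. The
Emden--Fowler substitution and the reduction of a best constant to the
cross-section are classical; see \cite{Nz} for $\mu=0$, and \cite{CMN} for this
reduction, non-attainment, and a similar control of mass with other homogeneous
weights. Lemma~\ref{lem_bdry} is an inequality of Brezis--Marcus type \cite{BM},
proved by the vector field method of \cite{BFT}; a similar estimate appears in
the proof of \cite[Lemma~3.4]{DPP}. The local convergence argument in
Lemma~\ref{lem_gs} is that of Pinchover and Tintarev \cite{PT}. For a general
result deriving sharpness at infinity from null-criticality, which we shall not
need, see \cite{KP}.

The paper is organized as follows. Section~\ref{sec_pre} contains the notation
and the passage from the cone to a cylinder. Section~\ref{sec_cross} treats the
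cross-section. In Section~\ref{sec_main} we state and prove the main theorem,
and then comment on its hypotheses.

\section{Preliminaries}\label{sec_pre}

Let $n\ge2$, let $\Sigma\subsetneq\mathbb S^{n-1}$ be nonempty, open and
connected, and put
\[
\Omega:=\{r\omega\mid r>0,\ \omega\in\Sigma\},\qquad
\Omega_R:=\Omega\cap\{|x|<R\},\qquad Z:=\R\times\Sigma .
\]
No regularity of $\Sigma$ is assumed unless stated.\footnote{If
$\Sigma=\mathbb S^{n-1}$, then $\delta=|x|$, Lemma~\ref{lem_bdry} is trivial,
Lemma~\ref{lem_gs} holds with constant functions, and the rest of the proof is
unchanged.} We have $\delta(r\omega)=r\delta(\omega)$. Since
$0\in\partial\Omega$, we also have $0<\delta\le1$ on $\Sigma$. The gradient and
the Laplacian of the sphere are $\nabla_S$ and $\Delta_S$, and the norms of
$L^2(\Sigma)$ and $L^2(Z)$ are $\|\cdot\|$ and $\|\cdot\|_Z$. Functions are
real valued, except when we discuss the spectrum.

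For $\mu\in\R$, $\varphi\in C_0^\infty(\Omega)$ and $\psi\in C_0^\infty(\Sigma)$,
set
\begin{align*}
q_\mu(\varphi)&:=\int_\Omega\Big(|\nabla\varphi|^2-\mu\frac{|\varphi|^2}{\delta^2}\Big)\dx,\\
a_\mu(\psi)&:=\int_\Sigma\Big(|\nabla_S\psi|^2+\frac{(n-2)^2}{4}|\psi|^2
-\mu\frac{|\psi|^2}{\delta^2}\Big)\dS .
\end{align*}
The \emph{Hardy constant} $\mu_0$ is the largest $\mu$ for which $q_\mu\ge0$.
Define
\begin{equation}\label{eq_lambda}
\lambda(\mu):=\inf_{\|\psi\|=1}a_\mu(\psi)\in[-\infty,\infty),\qquad
\sigma(\mu):=\lambda(\mu)-\frac{(n-2)^2}{4}.
\end{equation}
Thus $\sigma(\mu)$ is the generalized principal eigenvalue of
$-\Delta_S-\mu\delta^{-2}$ in $\Sigma$, and $\lambda(\mu)$ is the constant of
\cite{DPP}. When it is finite, the operator
$\LL:=-\Delta_S-\mu\delta^{-2}-\sigma(\mu)$ has the nonnegative form
\[
b_\mu(\psi):=a_\mu(\psi)-\lambda(\mu)\|\psi\|^2 .
\]

\begin{definition}
A positive function $v$ is an \emph{(Agmon) ground state} of a nonnegative form
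$q$ in $\Omega$ if there are $0\le\varphi_k\in C_0^\infty(\Omega)$ with
$q(\varphi_k)\to0$ and $\varphi_k\to v$ in $L^2_\loc(\Omega)$. Up to
normalization, $\{\varphi_k\}$ is then a \emph{null-sequence}.
\end{definition}

From the theory of positive solutions we use only the following classical fact;
see \cite{Ag83} or \cite[Chapter~3]{PRS}.

\begin{theorem}[Agmon--Allegretto--Piepenbrink]\label{thm_AAP}
Let $V$ be locally bounded on a connected noncompact Riemannian manifold $D$.
The form of $-\Delta+V$ is nonnegative on $C_0^\infty(D)$ if and only if
$(-\Delta+V)u=0$ has a positive weak solution $u\in C^1(D)$.
\end{theorem}

We pass from the cone to the cylinder $Z$ by the Emden--Fowler substitution
\begin{equation}\label{eq_EF}
\varphi(r\omega)=r^{(2-n)/2}f(t,\omega),\qquad t=\log r,
\end{equation}
a bijection between $C_0^\infty(\Omega)$ and $C_0^\infty(Z)$. Here
$|\partial_r\varphi|^2r^{n-1}\mathrm{d}r=|\partial_tf-\frac{n-2}{2}f|^2\dt$, and
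the cross term integrates to zero. Hence
\begin{equation}\label{eq_cyl}
\int_\Omega\frac{|\varphi|^2}{|x|^2}\dx=\|f\|_Z^2,\qquad
q_\mu(\varphi)=\|\partial_tf\|_Z^2+\int_\R a_\mu\big(f(t,\cdot)\big)\dt .
\end{equation}
Fix once and for all $0\le\chi\in C_0^\infty(\R)$ with $\chi=1$ near $0$.

\begin{lemma}\label{lem_best}
For every $\mu\in\R$,
\begin{equation}\label{eq_quot}
\inf_{0\ne\varphi\in C_0^\infty(\Omega)}
\frac{q_\mu(\varphi)}{\int_\Omega|x|^{-2}|\varphi|^2\dx}=\lambda(\mu).
\end{equation}
In particular, $\lambda(\mu)\ge0$ if and only if $\mu\le\mu_0$. For such $\mu$,
\begin{equation}\label{eq_gap}
a_\mu(\psi)\ge(\mu_0-\mu)\|\psi/\delta\|^2\ge(\mu_0-\mu)\|\psi\|^2
\qquad\forall\psi\in C_0^\infty(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_cyl} the quotient is at least $\lambda(\mu)$. For
$f=\chi(t/k)\psi(\omega)$ with $\|\psi\|=1$ it equals $a_\mu(\psi)+O(k^{-2})$.
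This proves \eqref{eq_quot}. It follows that $a_{\mu_0}\ge0$, which is the first
inequality in \eqref{eq_gap}. The second holds because $\delta\le1$ on $\Sigma$.
\end{proof}

\section{Positive solutions on the cross-section}\label{sec_cross}

At $\mu=\mu_0$, inequality \eqref{eq_gap} no longer controls $\psi$ near
$\partial\Sigma$. The next lemma takes its place. It is the only step that uses
smoothness.

\begin{lemma}\label{lem_bdry}
If $\Sigma\in C^2$, there is a constant $C$ such that
\[
\int_\Sigma\frac{\psi^2}{\delta}\dS\le a_\mu(\psi)+C\|\psi\|^2
\qquad\forall\mu\le\tfrac14,\ \forall\psi\in C_0^\infty(\Sigma).
\]
\end{lemma}

\begin{proof}
The distance function is $C^2$ up to the boundary near any $C^2$ boundary point
\cite[Lemma~14.16]{GT}. As $\partial\Sigma$ is compact, there is $M\ge2$ with
\begin{equation}\label{eq_M}
\Delta_S\delta\le M\qquad\text{in }\{\omega\in\Sigma\mid\delta(\omega)<1/M\}.
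\end{equation}
Homogeneity and $|\nabla\delta|=1$ give $|\nabla_S\delta|^2=1-\delta^2$ a.e.\ in
$\Sigma$. Let $g(s):=\max\{\frac1{2s}-M,0\}$, and write $g,g'$ for
$g(\delta),g'(\delta)$. Expanding $|\nabla_S\psi-g\psi\nabla_S\delta|^2\ge0$, we
get
\[
|\nabla_S\psi|^2\ge\nabla_S\delta\cdot\nabla_S(g\psi^2)-(1-\delta^2)(g'+g^2)\psi^2 .
\]
Integrate, and test \eqref{eq_M} against $g\psi^2\ge0$. The result is
\[
\int_\Sigma|\nabla_S\psi|^2\dS\ge\int_\Sigma U\psi^2\dS,\qquad
U:=-(1-\delta^2)(g'+g^2)-Mg .
\]
Where $\delta<1/(2M)$,
\[
U=(1-\delta^2)\Big(\frac1{4\delta^2}+\frac M\delta-M^2\Big)-\frac M{2\delta}+M^2
\ge\frac1{4\delta^2}+\frac1\delta-1 .
\]
Almost everywhere else $U=0$ and $1/\delta\le2M$. So
$U\ge\frac1{4\delta^2}+\frac1\delta-C$ a.e.\ in $\Sigma$, and the lemma follows.
\end{proof}

From now on we assume one of the following:
\begin{itemize}
\item[(A)] $\mu<\mu_0$;
\item[(B)] $\Sigma\in C^2$ and $\mu=\mu_0\le1/4$.
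\end{itemize}
The inequality $\mu_0\le1/4$ in (B) is in fact automatic \cite[Theorem~5]{MMP}.
In both cases $\lambda(\mu)\ge0$ by Lemma~\ref{lem_best}, so $\LL$ is defined.

\begin{lemma}\label{lem_gs}
Assume \textup{(A)} or \textup{(B)}. The equation $\LL u=0$ has a positive
solution $\phi_\mu$ in $\Sigma$ with $\|\phi_\mu\|=1$, and every positive
solution is a multiple of it. Moreover, there are
$0\le\psi_k\in C_0^\infty(\Sigma)$ such that
\[
\|\psi_k\|=1,\qquad b_\mu(\psi_k)\le k^{-2},\qquad
\psi_k\to\phi_\mu\ \text{ in }L^2(\Sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq_lambda} we can choose $\psi_k$ with the first two properties. We
may take $\psi_k\ge0$, since $(\psi^2+\varepsilon^2)^{1/2}-\varepsilon$ is
smooth, has the same support as $\psi$ and no larger gradient, and tends
uniformly to $|\psi|$. The integrals $\int_\Sigma\psi_k^2/\delta\dS$ are
bounded, by \eqref{eq_gap} in case (A) and by Lemma~\ref{lem_bdry} in case (B).
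Therefore
\begin{equation}\label{eq_tight}
1-C\varepsilon\le\int_{\{\delta\ge\varepsilon\}}\psi_k^2\dS\le1
\qquad\forall k\ge1,\ \forall\varepsilon>0 .
\end{equation}

Let $\phi$ be any positive solution of $\LL u=0$; one exists by
Theorem~\ref{thm_AAP}. Testing the equation against $\psi_k^2/\phi$ gives
Jacobi's identity
\[
\int_\Sigma\phi^2\,|\nabla_S(\psi_k/\phi)|^2\dS=b_\mu(\psi_k)\to0 .
\]
The functions $\psi_k/\phi$ are bounded in $L^2_\loc(\Sigma)$, and $\Sigma$ is
connected. By the Poincar\'e inequality, after passing to a subsequence, they
converge in $L^2_\loc(\Sigma)$ to a constant $c\ge0$. The sets
$\{\delta\ge\varepsilon\}\subset\Sigma$ are compact, so letting $k\to\infty$ and
then $\varepsilon\to0$ in \eqref{eq_tight} gives $\|c\phi\|=1$. Put
$\phi_\mu:=c\phi$. Local convergence and equality of the norms imply
$\psi_k\to\phi_\mu$ in $L^2(\Sigma)$. The same argument, applied to this
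sequence and to another positive solution, shows that the latter is a multiple
of $\phi_\mu$.
\end{proof}

\section{The main result}\label{sec_main}

Case (A) of the following theorem contains \cite[Theorem~5.4]{DPP}, and case (B)
is \cite[Theorem~5.6]{DPP}.

\begin{theorem}\label{thm_main}
Assume \textup{(A)} or \textup{(B)}, and let
\[
W(x):=\frac{\lambda(\mu)}{|x|^2},\qquad
v(x):=|x|^{(2-n)/2}\phi_\mu\Big(\frac{x}{|x|}\Big).
\]
In case \textup{(A)}, $\lambda(\mu)\ge\mu_0-\mu>0$. In case \textup{(B)},
$\lambda(\mu_0)\ge0$, with equality if $\mu_0<1/4$. In both cases
\begin{equation}\label{eq_hardy}
q_\mu(\varphi)\ge\lambda(\mu)\int_\Omega\frac{|\varphi|^2}{|x|^2}\dx
\qquad\forall\varphi\in C_0^\infty(\Omega),
\end{equation}
and this inequality has the following optimality properties.
\begin{enumerate}
\item The operator $P_\mu-W$ is critical in $\Omega$, with ground state $v$. In
particular, if $\lambda(\mu_0)=0$ in case \textup{(B)}, then $P_{\mu_0}$ is
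critical.

\item The constant $\lambda(\mu)$ is sharp for test functions supported in
$\Omega_R$, in $\Omega\setminus\overline{\Omega_R}$, or in $\Omega\setminus K$,
for any $R>0$ and any compact $K\subset\Omega$.

\item The operator $P_\mu-W$ is null-critical at $0$ and at $\infty$: neither
$v^2/|x|^2$ nor $v^2/\delta^2$ is integrable over $\Omega_R$ or over
$\Omega\setminus\overline{\Omega_R}$. Furthermore, for $0<r_1<r_2$,
\begin{equation}\label{eq_energy}
\int_{\Omega_{r_2}\setminus\Omega_{r_1}}
\Big(|\nabla v|^2-\mu\frac{v^2}{\delta^2}\Big)\dx=\lambda(\mu)\log\frac{r_2}{r_1}\,.
\end{equation}
In case \textup{(B)} the left side is taken in the form sense, as the limit of
the same integrals for $v_k:=r^{(2-n)/2}\psi_k(\omega)$. If $\lambda(\mu)>0$,
the energy of $v$ is thus infinite at $0$ and at $\infty$, and the quotient
\eqref{eq_quot} has no minimizer in the completion
$\mathcal D^{1,2}_{P_\mu}(\Omega)$ of $C_0^\infty(\Omega)$ under $\sqrt{q_\mu}$.

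\item If $\lambda(\mu)>0$, the Friedrichs extension of $W^{-1}P_\mu$ in
$L^2(\Omega,W\mathrm{d}x)$ has spectrum and essential spectrum $[1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem_best} gives \eqref{eq_hardy} and the lower bounds on
$\lambda(\mu)$. Suppose that $\Sigma\in C^2$ and $\mu_0<1/4$. As an infimum of
affine functions, $\lambda(\cdot)$ is concave, and by Lemma~\ref{lem_bdry} it is
finite on $(-\infty,1/4]$. Hence it is continuous at $\mu_0$. By
Lemma~\ref{lem_best} it is nonnegative at $\mu_0$ and negative to the right of
$\mu_0$. So $\lambda(\mu_0)=0$.

For the rest of the proof, $\varphi$ and $f$ are related by \eqref{eq_EF}. By
\eqref{eq_cyl}, the form of $P_\mu-W$ is
\begin{equation}\label{eq_Q}
Q(f):=q_\mu(\varphi)-\lambda(\mu)\|f\|_Z^2
=\|\partial_tf\|_Z^2+\int_\R b_\mu\big(f(t,\cdot)\big)\dt\ \ge\ \|\partial_tf\|_Z^2 .
\end{equation}

\smallskip
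1. Take $f_k:=\chi(t/k)\psi_k(\omega)\ge0$, with $\psi_k$ from
Lemma~\ref{lem_gs}. Then
\[
Q(f_k)=\frac1k\int_\R(\chi')^2\dt+k\,b_\mu(\psi_k)\int_\R\chi^2\dt\le\frac Ck\,,
\]
and $\varphi_k\to v$ in $L^2_\loc(\Omega)$. So $v$ is a ground state. Suppose
that $V\ge W$ and $q_\mu(\varphi)\ge\int_\Omega V\varphi^2\dx$ for all test
functions. Fatou's lemma, along a subsequence converging a.e., gives
\[
\int_\Omega(V-W)v^2\dx\le\lim_{k\to\infty}Q(f_k)=0 .
\]
Hence $V=W$ a.e., which is criticality.

\smallskip
2. Dilations preserve the quotient \eqref{eq_quot}, and they move the support of
any test function into any one of the three sets.

\smallskip
3. The integral of $v^2/|x|^2$ over $\Omega_{r_2}\setminus\Omega_{r_1}$ is
$\log(r_2/r_1)$, and $\delta\le|x|$. This proves null-criticality.

With $v_k$ in place of $v$, the integral in \eqref{eq_energy} equals
$a_\mu(\psi_k)\log(r_2/r_1)$, and $a_\mu(\psi_k)\to\lambda(\mu)$. In case (A) we
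may pass to the limit under the integral sign. Indeed, by \eqref{eq_gap} the
form $a_\mu(\psi)$ controls $\|\psi/\delta\|^2$, hence also
$\|\nabla_S\psi\|^2$, and
\[
a_\mu(\psi_k-\psi_l)\le2b_\mu(\psi_k)+2b_\mu(\psi_l)+\lambda(\mu)\|\psi_k-\psi_l\|^2\to0 .
\]
So $\psi_k/\delta\to\phi_\mu/\delta$ and $\nabla_S\psi_k\to\nabla_S\phi_\mu$ in
$L^2(\Sigma)$.

If $\lambda(\mu)>0$, the inequality
$q_\mu(\varphi)\ge\lambda(\mu)\|f\|_Z^2+\|\partial_tf\|_Z^2$ extends by
continuity to $\mathcal D^{1,2}_{P_\mu}(\Omega)$. A minimizer would therefore
give a nonzero $f\in L^2(Z)$ independent of $t$, which is impossible.

\smallskip
4. Let $T$ be the Friedrichs extension of $-\partial_t^2+\LL$ in $L^2(Z)$. Its
form is the closure of $Q$, and its domain consists of those $f$ in the form
domain for which the distribution $(-\partial_t^2+\LL)f$ lies in $L^2(Z)$. By
\eqref{eq_cyl}, the operator in question is unitarily equivalent to
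$1+T/\lambda(\mu)$.

By \eqref{eq_quot} the bottom of the spectrum of $T$ is $0$, so there are unit
vectors $h_k$ with $Th_k\to0$. By \eqref{eq_Q},
$\|\partial_th_k\|_Z^2\le\langle Th_k,h_k\rangle\to0$. Let $\xi\in\R$.
Multiplication by $e^{i\xi t}$ preserves the form domain, because
$Q(e^{i\xi t}f)\le2Q(f)+2\xi^2\|f\|_Z^2$. The product rule now shows that
$e^{i\xi t}h_k$ is in the domain of $T$ and that
\[
(T-\xi^2)(e^{i\xi t}h_k)=e^{i\xi t}\big(Th_k-2i\xi\,\partial_th_k\big)\to0 .
\]
Thus the spectrum of $T$ is $[0,\infty)$. It has no isolated points, so it
coincides with the essential spectrum.
\end{proof}

The following example explains why \eqref{eq_energy}, and with it the word
``optimal'' in \cite[Theorem~5.6, part~3]{DPP}, must be read in the form sense
at the endpoint.

\begin{example}
Let $\Omega=\{x\in\R^3\mid x_1>0\}$ and $\mu=\mu_0=1/4$. Then $\lambda(1/4)=1$
and $v$ is a multiple of $x_1^{1/2}|x|^{-1}$ \cite[Example~5.7]{DPP}. Since
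\[
\frac{|\nabla v|^2}{v^2}=\Big|\frac{e_1}{2x_1}-\frac{x}{|x|^2}\Big|^2=\frac1{4x_1^2}\,,
\]
the pointwise integrand in \eqref{eq_energy} vanishes identically, and neither
of its two terms is integrable. The other assertions of
Theorem~\ref{thm_main} need no such convention.
\end{example}

\begin{remark}
In case (B), smoothness served only to obtain \eqref{eq_M}, and it is enough
that \eqref{eq_M} hold in the sense of distributions. This is so whenever
$\delta$ is superharmonic in $\Omega$, since
$\Delta\delta=r^{-1}\big(\Delta_S\delta(\omega)+(n-1)\delta(\omega)\big)$. In a
convex cone $\delta$ is concave and $\mu_0=1/4$ \cite{MMP}. Hence
Theorem~\ref{thm_main} holds with $\mu=1/4$ in every convex cone, smooth or not.
\end{remark}

\begin{remark}
Lipschitz regularity is not enough in case (B); compare
\cite[Remark~3.6]{DPP}. There are planar sectors $\Gamma$ of opening less than
$2\pi$ whose Hardy constant $m$ is less than $1/4$ \cite{Da,BT}. By
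Theorem~\ref{thm_main} with $n=2$, the equation $P_mu=0$ has a positive solution
$\phi(\theta)$ in $\Gamma$ depending only on the polar angle. Consider the
Lipschitz cone $\Omega=\Gamma\times\R\subset\R^3$. The test functions
$\varphi(x_1,x_2)\chi(x_3/k)$ show that $\mu_0\le m$. On the other hand,
$u=|x|^{-1/2}\phi(\theta)$ is positive and solves $P_mu=\frac14|x|^{-2}u$ in
$\Omega$. By Theorem~\ref{thm_AAP} and Lemma~\ref{lem_best}, $\mu_0=m<1/4$, and
yet $\lambda(\mu_0)\ge1/4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag82} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University
Press, 1982.

\bibitem{Ag83} S.~Agmon, On positivity and decay of solutions of second order
elliptic equations on Riemannian manifolds, in \emph{Methods of Functional
Analysis and Theory of Elliptic Equations}, Liguori, Naples, 1983, 19--52.

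\bibitem{An} A.~Ancona, Negatively curved manifolds, elliptic operators, and the
Martin boundary, \emph{Ann. of Math.} \textbf{125} (1987), 495--536.

\bibitem{BFT} G.~Barbatis, S.~Filippas and A.~Tertikas, A unified approach to
improved $L^p$ Hardy inequalities with best constants, \emph{Trans. Amer. Math.
Soc.} \textbf{356} (2004), 2169--2196.

\bibitem{BT} G.~Barbatis and A.~Tertikas, On the Hardy constant of non-convex
planar domains: the case of the quadrilateral, \emph{J. Funct. Anal.}
\textbf{266} (2014), 3701--3725.

\bibitem{BM} H.~Brezis and M.~Marcus, Hardy's inequalities revisited,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{25} (1997), 217--237.

\bibitem{CMN} G.~Cora, R.~Musina and A.~I.~Nazarov, Hardy-type inequalities with
mixed weights in cones, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5)
\textbf{27} (2026), 407--423.

\bibitem{Da} E.~B.~Davies, The Hardy constant, \emph{Quart. J. Math. Oxford} (2)
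\textbf{46} (1995), 417--431.

\bibitem{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover, Optimal Hardy weight for
second-order elliptic operator: an answer to a problem of Agmon, \emph{J. Funct.
Anal.} \textbf{266} (2014), 4422--4489.

\bibitem{DPP} B.~Devyver, Y.~Pinchover and G.~Psaradakis, Optimal Hardy
inequalities in cones, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{147}
(2017), 89--124. Statement numbers refer to arXiv:1502.05205.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KP} H.~Kova\v{r}\'{\i}k and Y.~Pinchover, On minimal decay at infinity
of Hardy-weights, \emph{Commun. Contemp. Math.} \textbf{22} (2020);
arXiv:1812.01849.

\bibitem{MMP} M.~Marcus, V.~J.~Mizel and Y.~Pinchover, On the best constant for
Hardy's inequality in $\R^n$, \emph{Trans. Amer. Math. Soc.} \textbf{350}
(1998), 3237--3255.

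\bibitem{Nz} A.~I.~Nazarov, Hardy--Sobolev inequalities in a cone, \emph{J.
Math. Sci.} \textbf{132} (2006), 419--427.

\bibitem{PRS} S.~Pigola, M.~Rigoli and A.~G.~Setti, \emph{Vanishing and
Finiteness Results in Geometric Analysis}, Progress in Mathematics 266,
Birkh\"auser, 2008.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, A ground state alternative for
singular Schr\"odinger operators, \emph{J. Funct. Anal.} \textbf{230} (2006),
65--77.

\end{thebibliography}
\end{document}
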